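\documentclass{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exm}[subsection]{Example}

\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bb}{{\mathbf b}}

\DeclareMathOperator{\Tors}{Torsion}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Circle actions and fiber-type arrangements]
{Circle Actions and the Lie Algebras of Fiber-Type Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


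\begin{abstract}
A theorem of D.~Cohen, F.~Cohen, and Xicot\'encatl identifies the Lie
algebra of the descending central series of a fiber-type arrangement
group with the Lie algebra of primitives in the loop space homology of
an associated subspace complement, and with the homotopy of that loop
space modulo torsion.  A short proof of this theorem, over the
integers, is given here.  The hyperplane complement is the fixed set
of a circle action on the subspace complement.  One localization
formula on a product of spheres then yields a homomorphism between the
two Lie algebras, and the additive splittings coming from the
fibrations force it to be an isomorphism.  No bracket relation is
computed on either side.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A complex hyperplane arrangement gives rise to Lie algebras in two
ways:
\begin{enumerate}
\item[(i)] Through commutators in the fundamental group of its
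complement; and

\smallskip

\item[(ii)] Through the homology and homotopy of loop spaces of
certain higher dimensional analogues of this complement.
\end{enumerate}
D.~Cohen, F.~Cohen, and Xicot\'encatl \cite{CCX} proved that, for a
fiber-type arrangement, the results differ only in their grading.  This
article gives a short proof of their theorem, in which the isomorphism
is produced by a circle action.

Homology and cohomology have integer coefficients throughout.  For a
group $G$, write $G_1=G$ and $G_{m+1}=[G_m,G]$.  The commutator
$ghg^{-1}h^{-1}$ makes the direct sum of the groups
$E^m_0(G)=G_m/G_{m+1}$ into a Lie algebra $E^*_0(G)$.  Following
\cite{CCX}, let $E^*_0(G)_k$ be this Lie algebra with $E^m_0(G)$ placed
in degree $2km$.

Let $\A$ be a finite set of affine hyperplanes in $\C^\ell$, with
complement $M(\A)$.  The {\em redundant} arrangement $\A^{k+1}$
consists of the subspaces $H^{k+1}=H\times\dots\times H$ of
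$(\C^\ell)^{k+1}$, for $H\in\A$.  Its complement is denoted by
$M(\A^{k+1})$.

\begin{defn} \label{defn:ft}
An arrangement $\A$ in $\C^\ell$ is {\em strictly linearly fibered}
over an arrangement $\B$ in $\C^{\ell-1}$ if, in suitable coordinates,
forgetting the last coordinate defines a fiber bundle of $M(\A)$ onto
$M(\B)$ whose fiber is $\C$ with finitely many points removed.  The
{\em fiber-type} arrangements are those obtained from the empty
arrangement in $\C^0$ by a finite sequence of such fibrations.
\end{defn}

The result to be proved is \cite[Theorem 1.3]{CCX}.

\begin{thm} \label{thm:main}
Let $\A$ be a fiber-type arrangement, let $G=\pi_1(M(\A))$, and let
$k\ge 1$.  Then $H_*(\Omega M(\A^{k+1}))$ is isomorphic, as a Hopf
algebra, to the universal enveloping algebra of $E^*_0(G)_k$.
Furthermore,
\begin{enumerate}
\item[(a)] This isomorphism identifies $E^*_0(G)_k$ with the image of
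the Hurewicz map $\pi_*(\Omega M(\A^{k+1}))\to H_*(\Omega
M(\A^{k+1}))$; and

\smallskip

\item[(b)] With the Samelson product on homotopy groups, the Hurewicz
map gives isomorphisms of graded Lie algebras
\[
\pi_*(\Omega M(\A^{k+1}))/\Tors \xrightarrow{\ \sim\ }
\Prim H_*(\Omega M(\A^{k+1})) \cong E^*_0(G)_k.
\]
\end{enumerate}
\end{thm}

For the braid arrangement, the theorem follows from work of Fadell and
Husseini \cite{FH} and Cohen and Gitler \cite{CG}, together with the
description of the Lie algebra of the pure braid group due to Kohno
\cite{K1} and Falk and Randell \cite{FR}; see also \cite{CP}.  The
proof in \cite{CCX} reduces the general case to this one.  Each
fibration is realized as a pullback of a bundle of configuration
spaces, and the classifying map is calculated on a homology basis
obtained from stratified Morse theory.  The two Lie algebras are then
determined separately, as iterated semidirect products, and the answers
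are compared.  The description on the group side is also contained in
work of Jambu and Papadima \cite{JP}.  Papadima and Suciu \cite{PS}
later obtained the rational form of the theorem, in greater generality,
from rational homotopy theory and the Koszul property of the cohomology
ring.  That approach, too, passes through a quadratic presentation of
each Lie algebra.

The proof given here determines neither Lie algebra.  The circle acts
on $M(\A^{k+1})$ with fixed set $M(\A)$, so $G$ is the group of
components of the fixed set of $\Omega M(\A^{k+1})$.  A cohomology
class of this loop space lifts to an equivariant class, and restricting
the lift to fixed loops gives an integer valued function on $G$.  These
functions show that there is a Lie homomorphism
\[
\Phi:E^*_0(G)_k \to H_*(\Omega M(\A^{k+1})).
\]
Once $\Phi$ is available, only additive information is needed.  No use
is made of configuration spaces, the cohomology of the complements, the
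monodromy of the fibrations, or the theorem of Falk and Randell.

The idea that equivariant cohomology deforms the invariants of a space
into those of its fixed set is an old one, see Puppe \cite{Pu}.  Allday
and Puppe \cite{AP} studied rational homotopy Lie algebras of simply
connected fixed components of torus actions.  Closest to the present
argument is the work of Moseley \cite{Mo}, who used a circle action of
the same kind to compare functions on the chambers of a real
arrangement with the cohomology of a codimension three analogue.
Lemma~\ref{lem:local} is an instance of the localization formula
\cite{AB}, and is proved directly.  Its application to loop spaces and
the descending central series appears to be new.  The fibrations and
loop space splittings of Section~\ref{sec:fiber}, and the concluding
argument with the Hurewicz map, are those of \cite{CCX,CX}, and go back
in part to Fadell and Neuwirth \cite{FN}.  They are proved again below.

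Apart from basic algebraic topology, the proof uses the following
classical facts.
\begin{enumerate}
\item[(A)] (Magnus, Witt; see \cite[Part I, Chapter IV]{Se}.)  If $F$
is the free group on a finite set $D$, then $E^*_0(F)$ is the free Lie
algebra on $D$.  It is a free abelian group, and its enveloping algebra
is the tensor algebra on $D$.

\smallskip

\item[(B)] (Poincar\'e, Birkhoff, Witt; see \cite[Part I, Chapter
III]{Se}.)  If a Lie algebra $L$ has an ordered $\Z$-basis, then the
ordered monomials form a $\Z$-basis of its enveloping algebra $U(L)$,
and $\Prim U(L)=L$.

\smallskip

\item[(C)] (Bott, Samelson \cite{BS}.)  If $W$ is a finite wedge of
copies of $\Sigma S^{2k}$, then $H_*(\Omega W)$ is the tensor algebra
on the classes of the maps $S^{2k}\to\Omega W$ adjoint to the
inclusions of the summands.

\smallskip

\item[(D)] (Samelson \cite{Sa}; Cartan, Serre, see
\cite[Appendix]{MM}.)  If $X$ is simply connected, then the Hurewicz
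map $\pi_*(\Omega X)\to H_*(\Omega X)$ takes Samelson products to
graded commutators, and its kernel is a torsion group.
\end{enumerate}

The sections have the following contents.
\begin{enumerate}
\item[{\S}\ref{sec:fiber}.] The circle action is defined, and the
fundamental group and loop space homology are split into free factors
with matching generators.

\smallskip

\item[{\S}\ref{sec:DCS}.] The localization formula is proved, and the
homomorphism $\Phi$ is constructed.

\smallskip

\item[{\S}\ref{sec:loop}.] Theorem~\ref{thm:main} is deduced.
\end{enumerate}

\section{Linearly Fibered Arrangements} \label{sec:fiber}

In this section, the fibrations of a redundant arrangement are made
equivariant.  Fix $k\ge 1$.  The group $T$ of unit complex numbers acts
on $(\C^\ell)^{k+1}$ by
\begin{equation} \label{eq:action}
t\cdot(x_0,x_1,\dots,x_k)=
\bigl(x_0,\ x_0+t(x_1-x_0),\ \dots,\ x_0+t(x_k-x_0)\bigr).
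\end{equation}
For an affine map $g$ on $\C^\ell$ and $\bx=(x_0,\dots,x_k)$, write
$g(\bx)=(g(x_0),\dots,g(x_k))$.  Every such map commutes with the
action.  In particular, each subspace $H^{k+1}$ is invariant, so $T$
acts on $M(\A^{k+1})$.  The fixed set is the diagonal copy of $M(\A)$.

\begin{exm}
For the braid arrangement in $\C^n$, the space $M(\A^{k+1})$ is the
configuration space of $n$ points in $\C^{k+1}$.  The circle rotates
$\C^{k+1}$ about a complex line, and the fixed configurations are those
which lie on that line.
\end{exm}

If $X$ is a $T$-space with a fixed base point, then $T$ acts pointwise
on $\Omega X$, with fixed set $\Omega(X^T)$.  Multiplication and
reversal of loops are equivariant.  Let $S=\C^k\cup\{\infty\}$ be the
$2k$-sphere, with its complex orientation, based at $\infty$, and with
$T$ acting by scalars.  Its fixed points are $0$ and $\infty$.

\begin{defn} \label{defn:sphere}
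An {\em equivariant sphere} in $\Omega X$ is a based equivariant map
$a:S\to\Omega X$.  It determines the two elements
\[
\gamma(a)=[a(0)]\in\pi_1(X^T)
\quad\text{and}\quad
\beta(a)=a_*[S]\in H_{2k}(\Omega X).
\]
\end{defn}

Equivariant spheres may be multiplied and reversed pointwise, so the
elements $\gamma(a)$ form a subgroup of $\pi_1(X^T)$.

\begin{lem} \label{lem:bundle}
If $\A$ is strictly linearly fibered over $\B$, then the equivariant
projection $M(\A^{k+1})\to M(\B^{k+1})$ is a fiber bundle with an
equivariant section $s$.  The fiber over a fixed point is $\C^{k+1}$
with finitely many diagonal points removed.
\end{lem}
\begin{proof}
In coordinates $(x,z)\in\C^{\ell-1}\times\C$, the arrangement $\A$
consists of the hyperplanes $H\times\C$, for $H\in\B$, and the graphs
$z=g_i(x)$ of distinct affine functions $g_1,\dots,g_n$.  Hence
\[
M(\A^{k+1})=\{(\bx,\bz)\in M(\B^{k+1})\times\C^{k+1} \mid
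\bz\neq g_i(\bx)\ \text{for}\ 1\le i\le n\}.
\]
A generic fiber of $M(\A)\to M(\B)$ has $n$ punctures, so every fiber
does.  Thus, for $i\neq j$, the zero set of $g_i-g_j$ misses $M(\B)$,
and is either empty or a member of $\B$.  It follows that the points
$g_1(\bx),\dots,g_n(\bx)$ are distinct for every $\bx\in M(\B^{k+1})$.

Given $\bb\in M(\B^{k+1})$, choose Lipschitz functions
$\phi_i:\C^{k+1}\to\R$ with $\phi_i(g_j(\bb))=\delta_{i,j}$.  For $\bx$
near $\bb$, the map
\[
\bz\mapsto \bz+\sum_{i}\phi_i(\bz)\bigl(g_i(\bx)-g_i(\bb)\bigr)
\]
differs from the identity by a contraction.  So it is a homeomorphism
of $\C^{k+1}$, and it carries $g_i(\bb)$ to $g_i(\bx)$ for each $i$.
These homeomorphisms trivialize the projection near $\bb$.  An
equivariant section is given by $s(\bx)=(\bx,(\rho,\dots,\rho))$, where
$\rho=1+\sum_i|g_i(x_0)|$.  Finally, if $\bx$ is diagonal, so are the
points $g_i(\bx)$.
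\end{proof}

The next result contains everything about arrangements that will be
used.

\begin{prop} \label{prop:split}
Let $\A$ be a fiber-type arrangement in $\C^\ell$, and write
$X=M(\A^{k+1})$ and $G=\pi_1(M(\A))$.  Then $X$ is simply connected,
and there are finite sets $D_1,\dots,D_\ell$ of equivariant spheres in
$\Omega X$ with the following properties.  Let $F_j$ be the free group
on $D_j$, let $R_j$ be the tensor algebra on $D_j$ with generators in
degree $2k$, and extend $\gamma$ and $\beta$ to homomorphisms
$\gamma:F_j\to G$ and $\beta:R_j\to H_*(\Omega X)$.
\begin{enumerate}
\item[(1)] Every element of $G$ is a product
$\gamma(f_1)\cdots\gamma(f_\ell)$ with $f_j\in F_j$.

\smallskip

\item[(2)] The map $R_1\otimes\dots\otimes R_\ell\to H_*(\Omega X)$,
$y_1\otimes\dots\otimes y_\ell\mapsto\beta(y_1)\cdots\beta(y_\ell)$, is
an isomorphism of graded abelian groups.
\end{enumerate}
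\end{prop}
\begin{proof}
Use induction on $\ell$, starting from a point when $\ell=0$.  Let $\A$
be strictly linearly fibered over the fiber-type arrangement $\B$, and
let $Z\to X\to X'=M(\B^{k+1})$ be the bundle of Lemma~\ref{lem:bundle},
with base points chosen so that $s$ preserves them.

In the coordinates $(z_0;z_1-z_0,\dots,z_k-z_0)$, the fiber $Z$ is
$\C\times\C^k$ with $n$ points of $\C\times 0$ removed, and $T$ acts by
scalars on $\C^k$.  A small round sphere about a puncture is
equivariantly homeomorphic to $\Sigma S$.  Join these $n$ spheres to
the base point by arcs in $\C\times 0$ which lie outside the spheres
and meet one another only at the base point.  The resulting subspace is
a deformation retract of $Z$, and its fixed set is a deformation
retract of $Z^T$.  Collapsing the arcs is an equivariant homotopy
equivalence.  So there is a based equivariant map $\bigvee_n\Sigma S\to
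Z$ which is a homotopy equivalence, and which restricts to one on fixed
sets.  Its adjoints form a set $D_\ell$ of equivariant spheres in
$\Omega Z\subset\Omega X$.  The map $F_\ell\to\pi_1(Z^T)$ is an
isomorphism and, by (C), so is $R_\ell\to H_*(\Omega Z)$.

Let $D_1,\dots,D_{\ell-1}$ be the images under $s$ of the sets provided
by induction for $X'$.  On fixed sets, $s$ is a section of the bundle
$Z^T\to M(\A)\to M(\B)$.  So $G$ is the product of $s_*\pi_1(M(\B))$
and the image of $\pi_1(Z^T)$, which proves (1).  The section also
splits the homotopy sequence of $Z\to X\to X'$.  Hence $X$ is simply
connected, and
\[
\Omega X'\times\Omega Z\to\Omega X,\qquad
(\omega,\omega')\mapsto(s\circ\omega)\cdot\omega',
\]
is a weak equivalence.  The K\"unneth theorem gives (2).
\end{proof}

\section{The Descending Central Series} \label{sec:DCS}

In this section, $X$ is any simply connected $T$-space with a fixed
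base point, and $G=\pi_1(X^T)$.  Two assumptions are made:
\begin{enumerate}
\item[(H1)] $H_*(\Omega X)$ is free abelian, and vanishes in odd
degrees.

\smallskip

\item[(H2)] Every element of $G$ is $\gamma(a)$ for some equivariant
sphere $a$.
\end{enumerate}
Both hold for the spaces of Proposition~\ref{prop:split}, the second
because the elements $\gamma(a)$ form a subgroup.

Write $H^*_T(Y)=H^*(ET\times_T Y)$ for the equivariant cohomology of a
$T$-space $Y$.  Then $H^*_T(\mathrm{pt})=\Z[u]$, where $u$ is the Euler
class of the representation $\C$, of degree $2$.  The Thom class of the
representation $\C^k$ gives a class $\tau\in H^{2k}_T(S)$.  It
restricts to $u^k$ at $0$, to zero at $\infty$, and to the generator
dual to $[S]$ in $H^{2k}(S)$.

\begin{lem} \label{lem:local}
For each $m\ge1$ and $c\in H^{2km}(\Omega X)$, there is an additive map
$v:\Z G\to\Z$ such that, for all equivariant spheres $a_1,\dots,a_r$,
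\[
v\bigl((\gamma(a_1)-1)\cdots(\gamma(a_r)-1)\bigr)=
\begin{cases}
\langle c,\beta(a_1)\cdots\beta(a_m)\rangle & \text{if $r=m$,}\\
0 & \text{if $r>m$.}
\end{cases}
\]
\end{lem}
\begin{proof}
By (H1), the Serre spectral sequence of $ET\times_T\Omega X\to BT$ is
concentrated in even degrees, and collapses.  So $c$ lifts to a class
$\tilde c\in H^{2km}_T(\Omega X)$.  A loop $\omega$ in $X^T$ is a fixed
point of $\Omega X$, and the restriction of $\tilde c$ to this point is
$v(\omega)u^{km}$ for an integer $v(\omega)$.  A homotopy of loops in
$X^T$ is a path of fixed points, so $v$ is a function on $G$.  Extend
it additively to $\Z G$.

Consider the equivariant map
\[
a:S^{\times r}\to\Omega X,\qquad
a(w_1,\dots,w_r)=a_1(w_1)\cdots a_r(w_r).
\]
For $J\subset[r]=\{1,\dots,r\}$, let $\tau_J$ be the product of the
Thom classes of the factors indexed by $J$.  By the Leray--Hirsch
theorem, these classes form a $\Z[u]$-basis of $H^*_T(S^{\times r})$.
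Hence
\begin{equation} \label{eq:expand}
a^*\tilde c=\sum_{J\subset[r]} n_J\,u^{k(m-|J|)}\,\tau_J
\end{equation}
for integers $n_J$, with $n_J=0$ if $|J|>m$.

For $K\subset[r]$, take the fixed point with $w_j=0$ for $j\in K$ and
$w_j=\infty$ otherwise.  Its image under $a$ represents
$\gamma_K=\prod_{j\in K}\gamma(a_j)$, the product taken in increasing
order.  At this point, $\tau_J$ restricts to $u^{k|J|}$ if $J\subset
K$, and to zero if not.  So \eqref{eq:expand} gives
$v(\gamma_K)=\sum_{J\subset K}n_J$, and by inclusion and exclusion,
\[
v\bigl((\gamma(a_1)-1)\cdots(\gamma(a_r)-1)\bigr)
=\sum_{K\subset[r]}(-1)^{r-|K|}\,v(\gamma_K)=n_{[r]}.
\]
If $r>m$, this is zero.  If $r=m$, pass to ordinary cohomology in
\eqref{eq:expand}, where $u$ vanishes, to obtain $n_{[m]}=\langle
a^*c,[S^{\times m}]\rangle=\langle
c,\beta(a_1)\cdots\beta(a_m)\rangle$.
\end{proof}

\begin{prop} \label{prop:Phi}
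There is a homomorphism of graded Lie algebras $\Phi:E^*_0(G)_k\to
H_*(\Omega X)$ which sends the class of $\gamma(a)$ in $E^1_0(G)$ to
$\beta(a)$, for every equivariant sphere $a$.
\end{prop}
\begin{proof}
Let $I\subset\Z G$ be the augmentation ideal.  By (H2), each $y\in I^m$
can be written as
$y=\sum\pm(\gamma(a_1)-1)\cdots(\gamma(a_m)-1)$.  Set
\[
\Psi(y)=\sum\pm\,\beta(a_1)\cdots\beta(a_m)\in H_{2km}(\Omega X).
\]
For $c$ and $v$ as in Lemma~\ref{lem:local}, one has $\langle
c,\Psi(y)\rangle=v(y)$, and $v$ vanishes on $I^{m+1}$.  By (H1), the
classes $c$ separate the elements of $H_{2km}(\Omega X)$.  So $\Psi(y)$
does not depend on the expression chosen for $y$, and is zero if $y\in
I^{m+1}$.  The resulting map
\[
\Psi:\bigoplus_{m\ge0}I^m/I^{m+1}\to H_*(\Omega X),\qquad \Psi(1)=1,
\]
is a ring homomorphism by its definition.

The identities
\begin{align*}
gh-1&=(g-1)+(h-1)+(g-1)(h-1),\\
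ghg^{-1}h^{-1}-1&=\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)g^{-1}h^{-1}
\end{align*}
show, as usual, that $g-1\in I^m$ for $g\in G_m$, and that $g\mapsto
g-1$ induces a Lie homomorphism $E^*_0(G)\to\bigoplus_m I^m/I^{m+1}$.
Let $\Phi$ be its composite with $\Psi$.
\end{proof}

\section{Homology of the Loop Space} \label{sec:loop}

Return to a fiber-type arrangement and the notation of
Proposition~\ref{prop:split}.  Write $E=E^*_0(G)_k$ and
$L_j=E^*_0(F_j)_k$.  By (A), $L_j$ is the free Lie algebra on $D_j$,
and $U(L_j)=R_j$.  The homomorphisms $\gamma:F_j\to G$ induce Lie
homomorphisms $\gamma_*:L_j\to E$.  By Proposition~\ref{prop:Phi},
\begin{equation} \label{eq:agree}
\Phi\circ\gamma_*=\beta\quad\text{on $L_j$},
\end{equation}
since both sides are Lie homomorphisms and they agree on $D_j$.

\begin{lem} \label{lem:sum}
The maps $\gamma_*$ define an isomorphism of graded abelian groups
$\lambda:L_1\oplus\dots\oplus L_\ell\to E$.
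\end{lem}
\begin{proof}
The $L_j$ lie in the positive degree parts of different factors of
$R_1\otimes\dots\otimes R_\ell$.  So $\Phi\circ\lambda$ is injective,
by \eqref{eq:agree} and Proposition~\ref{prop:split}(2).  Hence
$\lambda$ is injective.

For surjectivity, let $g\in G_m$, and use
Proposition~\ref{prop:split}(1) to write
$g=\gamma(f_1)\cdots\gamma(f_\ell)$.  Suppose that $f_j\in(F_j)_r$ for
all $j$, where $r<m$.  Then $\lambda$ takes the tuple of classes of the
$f_j$ in the groups $E^r_0(F_j)$ to the class of $g$ in $E^r_0(G)$,
which is zero.  By injectivity, $f_j\in(F_j)_{r+1}$ for all $j$.
Starting from $r=1$, it follows that $f_j\in(F_j)_m$ for all $j$.  So
the class of $g$ in $E^m_0(G)$ is in the image of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $\Phi$ to an algebra homomorphism $U(E)\to H_*(\Omega X)$, and
consider the composite
\[
R_1\otimes\dots\otimes R_\ell\longrightarrow U(E)\longrightarrow
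H_*(\Omega X),
\]
where the first map multiplies the images of the factors $R_j=U(L_j)$.
By Lemma~\ref{lem:sum}, ordered bases of $L_1,\dots,L_\ell$, listed in
turn, form an ordered basis of $E$.  So the first map is bijective by
(B).  The composite is bijective by \eqref{eq:agree} and
Proposition~\ref{prop:split}(2).  Hence $U(E)\to H_*(\Omega X)$ is an
isomorphism of algebras.

The Lie algebra $E$ is generated by the classes of the elements
$\gamma(a)$.  Their images $\beta(a)$ are spherical, and therefore
primitive.  So the isomorphism is one of Hopf algebras and, by (B),
$\Phi$ maps $E$ isomorphically onto $\Prim H_*(\Omega X)$.

By (D), the image of the Hurewicz map is a Lie subalgebra of $\Prim
H_*(\Omega X)$.  It contains the generators $\beta(a)$, so it is all of
$\Prim H_*(\Omega X)=\Phi(E)$.  This proves (a).  The kernel of the
Hurewicz map is a torsion group by (D), and it contains all the torsion
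because $H_*(\Omega X)$ is free abelian.  This proves (b).
\end{proof}

\begin{rem}
The homomorphism $\Phi$ is characterized by
Proposition~\ref{prop:Phi}, so it does not depend on the tower of
fibrations.  Lemma~\ref{lem:sum} is the additive decomposition of Falk
and Randell \cite{FR}, obtained here as a consequence of the existence
of $\Phi$.
\end{rem}

\begin{rem}
The isomorphism $U(E)\to H_*(\Omega X)$ is the composite of $\Psi$ with
the surjection $U(E)\to\bigoplus_m I^m/I^{m+1}$.  So $\Psi$ is also an
isomorphism, and $H^{2km}(\Omega X)\cong\Hom(I^m/I^{m+1},\Z)$.  For the
braid arrangement, this is the relation between loop space cohomology
and finite type invariants of pure braids described by Kohno \cite{K2}.
In that language, the function $v$ of Lemma~\ref{lem:local} is an
invariant of order at most $m$ with weight system $c$.
\end{rem}

\end{document}
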